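\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\al{\alpha}
\def\ga{\gamma}
\def\om{\omega}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\HH{\mathbb H}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\PSU}{\operatorname{PSU}}
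\newcommand{\ST}{\mathrm{ST}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\kbar}{\overline{k}}

\begin{document}
\title[Conjugate dimension over number fields]{The conjugate dimension of algebraic numbers over an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $k$ and every $n$, we determine the largest degree over $k$ of an algebraic number whose conjugates span a $k$-vector space of dimension $n$. Berry, Dubickas, Elkies, Poonen and Smyth treated $\Q$ and the cyclotomic fields. Our formula holds over every Hilbertian field of characteristic $0$, and it gives the maximal order of a finite subgroup of $\GL_n(k)$ for every field $k$ of characteristic $0$. It involves only the degrees of roots of unity over $k$ and a list of sixteen groups. The proof depends on the classification of finite simple groups, through a theorem of Collins.

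We deduce that if the number field $k$ contains exactly $\ell$ roots of unity, then the largest degree is $\ell^n n!$ for all large $n$, as those authors had guessed. In terms of a bound for $[k:\Q]$, we find how large $n$ must be to within an additive constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$, with algebraic closure $\kbar$, and let $\al\in\kbar$. Write $d(\al)=[k(\al):k]$ for the degree of $\al$. Its {\em conjugate dimension} $n(\al)$ is the dimension of the $k$-span of its conjugates over $k$. Let $D(k,n)$ be the supremum of $d(\al)$ over all $\al$ with $n(\al)\leq n$. We write $\mu(k)$ for the group of roots of unity in $k$, put $\ell=\#\mu(k)$, and let $\om_N$ denote a primitive $N$-th root of unity.

The main theorem of Berry, Dubickas, Elkies, Poonen and Smyth \cite{BDEPS} evaluates $D(\Q,n)$: it is $2^nn!$ apart from seven values of $n$. They also treated cyclotomic fields. For a general number field $k$ of degree $m$ they proved
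\begin{equation}\label{E:old}
D(\Q,n)\leq D(k,n)\leq D(\Q,mn),
\end{equation}
and in \cite[\S4.3]{BDEPS} they guessed that $D(k,n)=\ell^nn!$ for all but finitely many $n$.

Here we find $D(k,n)$ exactly, for all number fields $k$ and all $n$. For $j\geq1$ put
\[
N_j=\sup\{N : [k(\om_N):k]=j\},
\]
with $N_j=0$ if the set is empty. Thus $N_1=\ell$. We need one further property of $k$:
\begin{equation}\tag{S}
-1\text{ is a sum of two squares in }k.
\end{equation}
Say that a row $(j,h)$ of Table~\ref{Ta1} {\em applies} to $k$ if $k$ satisfies the condition in that row. Let $c_j$ be the maximum of $jN_j$ and of the numbers $\ell h$ for the rows $(j,h)$ that apply to $k$. Finally, define
\begin{equation}\label{E:B}
B(k,n)=\max\Bigl\{\prod_{j}c_j^{a_j}\,a_j!\ :\ a_j\in\Z_{\geq0},\ a_1+2a_2+\dots+na_n=n\Bigr\},
\end{equation}
omitting the factors with $a_j=0$. This is finite if and only if $N_1,\dots,N_n$ are finite, which is the case for every number field.

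\begin{theorem}\label{T:main}
Let $k$ be a field of characteristic $0$, and let $n\geq1$.
\begin{enumerate}
\item[(i)] The supremum of the orders of the finite subgroups of $\GL_n(k)$ is $B(k,n)$.
\item[(ii)] If $\al\in\kbar$ has $n(\al)=n$, then $n\leq d(\al)\leq B(k,n)$.
\item[(iii)] If $k$ is Hilbertian, for instance a number field, then $D(k,n)=B(k,n)$. Moreover the lower bound in {\rm(ii)} is attained, and so is the upper bound whenever it is finite.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{r|r|l|l}
$j$ & $h$ & Condition on $k$ & Subgroup $H$ of $\GL_j(k)$\\
\hline
2 & 12 & (S) & $\SL_2(\F_3)$\\
2 & 24 & (S) and $2\in\mu(k)k^{*2}$ & $\langle\SL_2(\F_3),\lambda(1+\qi)\rangle$\\
2 & 60 & (S) and $\sqrt5\in k$ & $\SL_2(\F_5)$\\
3 & 60 & $\sqrt5\in k$ & $W(H_3)$\\
3 & 168 & $\sqrt{-7}\in k$ & $\ST_{24}$\\
4 & 576 & none & $W(F_4)$\\
4 & 960 & (S) & $2^{1+4}_-.A_5$\\
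4 & 1152 & $\sqrt2\in k$ & $W(F_4).2$\\
4 & 2520 & $\sqrt{-7}\in k$ & $2.A_7$\\
4 & 7200 & $\sqrt5\in k$ & $W(H_4)$\\
4 & 11520 & $\sqrt{-1}\in k$ & $\ST_{31}$\\
4 & 25920 & $\sqrt{-3}\in k$ & $\ST_{32}$\\
6 & 51840 & none & $W(E_6)$\\
6 & 6531840 & $\sqrt{-3}\in k$ & $\ST_{34}$\\
7 & 1451520 & none & $W(E_7)$\\
8 & 348364800 & none & $W(E_8)$
\end{tabular}
\vspace*{1ex}
\caption{The sixteen exceptional groups}\label{Ta1}
\end{center}
\end{table}

In the table, $h$ is the order of the image of $H$ in $\PGL_j(k)$, so that $\mu(k)H$ has order $\ell h$. The groups $W(\cdot)$ are real reflection groups, and $\ST_i$ is the $i$-th unitary reflection group of Shephard and Todd \cite{ST}. The others are described in Section~\ref{S:groups}. The term $jN_j$ is the order of a group $\langle\om_N\rangle\rtimes\Gal(k(\om_N)/k)$ acting on $k(\om_N)$, and the products in \eqref{E:B} are orders of products of wreath products. No row of the table can be omitted (Section~\ref{S:quadratic}). For example, the largest degree in conjugate dimension $4$ is $1920$ over $\Q(\sqrt{-5})$ and $5040$ over $\Q(\sqrt{-7})$. The groups responsible contain no reflections.

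Our second result replaces the upper bound in \eqref{E:old} by the best possible one, and confirms the guess mentioned above. Let $\Phi(x)$ be the largest integer $N$ with $\varphi(N)\leq x$, where $\varphi$ is Euler's function. By Landau's theorem, $\Phi(x)\sim e^\ga x\log\log x$.

\begin{theorem}\label{T:uniform}
Let $m\geq8$, and let $k$ be a number field of degree at most $m$.
\begin{enumerate}
\item[(i)] For every $n$ we have $D(k,n)\leq\Phi(m)^nn!$, with equality for $k=\Q(\om_{\Phi(m)})$.
\item[(ii)] If $n\geq\frac e4\Phi(2m)$, then $D(k,n)=\ell^nn!$. In this range every subgroup of $\GL_n(k)$ of order $\ell^nn!$ is conjugate to the monomial group $\mu(k)\wr S_n$.
\item[(iii)] If $k=\Q(\cos(2\pi/\Phi(2m)))$, which has degree at most $m$, then $D(k,n)>\ell^nn!$ for every positive even $n\leq\frac e4\Phi(2m)-1$.
\end{enumerate}
\end{theorem}

The exact values in \cite{BDEPS} rest on Feit's tables \cite{Feit} of finite linear groups of maximal order over $\Q$ and over cyclotomic fields. These were announced without proof, and relied on unpublished work of Weisfeiler. Friedland \cite{Friedland} treated $\GL_n(\Q)$ for large $n$. Collins \cite{Collins07,Collins08} later found the optimal bounds in Jordan's theorem, and R\'emond \cite{Remond} used them to prove the theorem of Feit that he needed in his study of abelian varieties. Like these authors, we reduce to primitive groups, and like R\'emond we then apply Collins's bound. We use no unpublished result. Over a general number field there is also Schur's bound, which gives a common multiple of the orders of the finite subgroups rather than their maximum; see \cite{GL,Serre}.

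To prove Theorem~\ref{T:main}, we
\begin{enumerate}
\item compare each group that is primitive over $k$ with a wreath product formed from its own maximal abelian normal subgroup, which leaves finitely many cases, independent of $k$;
\item settle those cases by examining which quaternion algebras $k$ splits; and
\item show that every group occurring in \eqref{E:B} is the Galois group of a regular extension of a rational function field over $k$.
\end{enumerate}
The passage from groups to algebraic numbers is then that of \cite{BDEPS}. Sections~\ref{S:general} and~\ref{S:main} carry this out. Section~\ref{S:number} proves Theorem~\ref{T:uniform}, works out the quadratic fields, and corrects one value in the cyclotomic table of \cite{BDEPS}.

\section{Linear groups and Galois groups over fields in general}\label{S:general}

Unless stated otherwise, $k$ has characteristic $0$. Let $\HH_k$ be Hamilton's quaternion algebra $(-1,-1)$ over $k$, with basis $1,\qi,\qj,\qk$. Condition (S) is equivalent to $\HH_k\cong M_2(k)$, and to the isotropy of the sum of four squares over $k$. We shall often use two simple observations. First, (S) holds if $k$ contains $\sqrt{-s}$ for some $s\in\{1,2,3,5,35\}$, since these numbers are sums of three squares. Second, if $\sqrt{-1}\notin k$ then $\mu(k)\subseteq\pm k^{*2}$.

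\subsection{Representations}

The following is essentially \cite[Propositions 2 and 5]{BDEPS}.

\begin{proposition}\label{P:translate}
If $n(\al)=n$, then $\GL_n(k)$ has a finite subgroup of order at least $d(\al)$. Conversely, if a finite subgroup $G$ of $\GL_n(k)$ is a Galois group over $k$, then there is $\al\in\kbar$ with $n(\al)\leq n$ and $d(\al)=\#G$.
\end{proposition}

\begin{proof}
For the first statement, let the Galois group of the normal closure of $k(\al)/k$ act on the span of the conjugates. For the second, let $G=\Gal(L/k)$, and let $U$ be the sum of one copy of each irreducible constituent of $k^n$. Then $U$ is a faithful $kG$-module, and it embeds in $kG\cong L$. Since $k$ is infinite, some $\al\in U$ has trivial stabilizer.
\end{proof}

Call a finite subgroup $G$ of $\GL(V)$ {\em primitive} if the $k$-space $V$ is not a direct sum of two or more nonzero subspaces permuted by $G$. Then $V$ is irreducible, and it is isotypic for every normal subgroup of $G$.

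\begin{lemma}\label{L:blocks}
Let $G$ be a finite subgroup of $\GL_n(k)$. Suppose that for each $j\leq n$ the primitive subgroups of $\GL_j(k)$ have order at most $p_j$. Then $k^n$ is a direct sum of subspaces permuted by $G$, say $a_j$ of dimension $j$, such that $\#G\leq\prod_jp_j^{a_j}a_j!$.
\end{lemma}

\begin{proof}
Take a decomposition permuted by $G$ with as many nonzero summands as possible. The stabilizer of each summand acts primitively on it, since otherwise we could refine the decomposition. So the kernel of the action of $G$ on the set of summands has order at most $\prod p_j^{a_j}$, and the image has order at most $\prod a_j!$.
\end{proof}

\subsection{Primitive groups}\label{S:primitive}

Define $J(r)=(r+1)!$, except for the values
\[
\begin{array}{c|cccccc}
r&1&2&3&4&5&6\\ \hline
J(r)&1&60&360&25920&25920&6531840
\end{array}
\]
and $J(7)=1451520$, $J(8)=348364800$, $J(9)=4199040$, $J(12)=448345497600$. Collins's theorem \cite[Theorem A]{Collins08} states that {\em the centre of a finite primitive subgroup of $\GL_r(\C)$ has index at most $J(r)$}. The same then holds over any algebraically closed field of characteristic $0$.

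We have
\begin{equation}\label{E:super}
J(a)J(b)\leq J(ab).
\end{equation}
This is trivial if $a$ or $b$ is $1$, and is checked directly if $ab\leq12$. In the remaining cases use $J(a)\leq1296\,(a+1)!$ and
\[
\frac{(ab+1)!}{(a+1)!\,(b+1)!}\geq\frac{15!}{3!\,8!}>1296^2 .
\]

A group that is primitive over $k$ need not be primitive, or even irreducible, over $\kbar$. We now adapt Collins's bound to this situation. The notation will be used again in Section~\ref{S:upper}. For the standard facts on components, the generalized Fitting subgroup and extraspecial groups, see \cite[\S\S23, 31]{Asch}.

Suppose that $\ell$ is finite, and let $G$ be a primitive subgroup of $\GL(V)=\GL_n(k)$ containing $\mu(k)$. Choose a maximal abelian normal subgroup $A$ of $G$; it contains $\mu(k)$. Since $V$ is isotypic for $A$, the $k$-span of $A$ in $\End(V)$ is a field $K$. Hence $A$ is cyclic of even order $N$, and $K\cong k(\om_N)$. Put
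\[
f=[K:k],\qquad r=\dim_KV=n/f,\qquad C=C_G(A).
\]
Then $N\leq N_f$ and $C\subseteq\GL_r(K)$. Also $[G:C]\leq f$, because $G/C$ embeds in $\Gal(K/k)$.

By the choice of $A$, every abelian subgroup of $C$ that is normal in $G$ lies in $A$. Therefore the generalized Fitting subgroup $F$ of $C$ has centre $A$, and $C/A$ acts faithfully on $F$ by conjugation. We can write $F$ as a central product
\[
F=AX_1\cdots X_t,
\]
where the $X_i$ are the components of $C$, which are quasisimple, together with the nonabelian Sylow subgroups of the Fitting subgroup of $C$. In one of the latter, every characteristic abelian subgroup lies in $A$, so is cyclic and central. By P.~Hall's theorem, such an $X_i$ is the central product of its centre and an extraspecial group.

The $kF$-module $V$ is isotypic, and $K$ is spanned by elements of $F$, so $V$ is also isotypic as a $KF$-module. Thus the irreducible constituents of the $F$-module $V\otimes_K\overline K$ are Galois conjugate. They are therefore faithful, and have the same dimension $w$ and the same multiplicity. If $\nu$ is the number of their isomorphism classes, then $\nu w$ divides $r$. Let $W$ be one of them. We have $W=W_1\otimes\dots\otimes W_t$, where $W_i$ is a faithful irreducible $X_i$-module, of dimension at least $2$. Let $C_0$ be the stabilizer in $C$ of the isomorphism class of $W$, so that $[C:C_0]\leq\nu$.

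\begin{proposition}\label{P:primitive}
We have $[C:A]\leq\nu J(w)\leq J(r)$. In particular $\#G\leq fNJ(r)$.
\end{proposition}

\begin{proof}
Let $Y$ be the product of the $X_i$ in one orbit under conjugation by $C_0$. Let $W_Y$ be the tensor product of the corresponding $W_i$, and put $y=\dim W_Y$. Let $\Gamma_Y$ be the group of automorphisms of $Y$ induced by $C_0$. Then $C_0/A$ embeds in $\prod_Y\Gamma_Y$. By \eqref{E:super}, it is enough to prove $\#\Gamma_Y\leq J(y)$.

First suppose that $Y$ is a $p$-group, so $y=p^a$ and $Y/Z(Y)\cong\F_p^{2a}$. The group $\Gamma_Y$ fixes $Z(Y)$ and preserves the commutator form on $Y/Z(Y)$. The automorphisms that are trivial on both $Z(Y)$ and $Y/Z(Y)$ number $p^{2a}$. Hence
\begin{equation}\label{E:symplectic}
\#\Gamma_Y\leq p^{2a}\,\#\Sp_{2a}(\F_p).
\end{equation}
For $y=2,3,4,5,7,8,9$ the right side is
\[
24,\quad 216,\quad 11520,\quad 3000,\quad 16464,\quad 92897280,\quad 4199040,
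\]
which is at most $J(y)$ in each case. For $y\geq11$ it is less than $y^{2a+3}<(y+1)!$.

Now suppose that $Y$ is a product of components. Being perfect, it can be identified with a subgroup of $\SL(W_Y)$. Each element of $\Gamma_Y$ fixes the isomorphism class of $W_Y$. It is therefore induced by an element of $\SL(W_Y)$, unique up to a scalar. These elements form a finite group $\widetilde\Gamma\supseteq Y$, whose quotient by its scalar subgroup is $\Gamma_Y$. If $\widetilde\Gamma$ is primitive, Collins's theorem applies. If not, let $R$ be the kernel of its action on a system of imprimitivity. Since $R$ is reducible, it does not contain $Y$. The components of $Y$ are conjugate in $\widetilde\Gamma$, so $R$ contains none of them. A normal subgroup centralizes every component that it does not contain. Hence $R$ centralizes $Y$, and consists of scalars. This gives $\#\Gamma_Y\leq y!\leq J(y)$.
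\end{proof}

In small dimensions we need more precise information. The next proposition collects known facts. For the list, see \cite[\S8.5]{FeitICM}, \cite{Lindsey} and \cite{HM}; for the characters and automorphisms, see \cite{Atlas}; and for the last assertion, see \cite{Cohen,Wilson}. We write $\HJ$ for the Hall--Janko group.

\begin{proposition}\label{P:list}
Let $X$ be a finite quasisimple group with a faithful irreducible character $\chi$ of degree $n\leq6$. Let $u$ be the number of automorphisms of $X$ fixing $\chi$, and $\Q(\chi)$ the field of values of $\chi$. Then one of the following holds.
\begin{itemize}
\item $n=2$ and $X=\SL_2(\F_5)$, with $u=60$ and $\sqrt5\in\Q(\chi)$.
\item $n=3$ and $X=A_5$, with $u=60$ and $\sqrt5\in\Q(\chi)$; or $X=\PSL_2(\F_7)$, with $u=168$ and $\sqrt{-7}\in\Q(\chi)$; or $X=3.A_6$, with $\sqrt5,\sqrt{-3}\in\Q(\chi)$.
\item $n=4$ and $X$ is $A_5$, $\SL_2(\F_5)$ or $\SL_2(\F_7)$, with $u\leq336$; or $X=\Sp_4(\F_3)$, with $\sqrt{-3}\in\Q(\chi)$; or $X=2.A_7$, with $u=2520$ and $\Q(\chi)=\Q(\sqrt{-7})$; or $X=2.A_6\cong\SL_2(\F_9)$. In the last case $u=720$, the character $\chi$ takes the value $1$ on an element of order $3$, and it extends to a character of a group $2.S_6$ taking the value $\sqrt3$.
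\item $n=5$ and $X$ is $A_5$, $A_6$ or $\PSL_2(\F_{11})$, with $u\leq1440$; or $X=\PSp_4(\F_3)$, with $\sqrt{-3}\in\Q(\chi)$.
\item $n=6$ and $3$ divides $\#Z(X)$; or $X/Z(X)$ is $A_5$, $A_7$, $\PSL_2(\F_q)$ with $q\in\{7,11,13\}$, $\PSU_3(\F_3)$ or $\PSp_4(\F_3)$, with $u\leq51840$; or $X=2.\HJ$. In the last case $u\leq1209600$, and the simple factor of $\Q X$ belonging to $\chi$ is $M_3(\HH_{\Q(\sqrt5)})$.
\end{itemize}
\end{proposition}

\subsection{Invariant subfields and Hilbert irreducibility}

A finite group $H$ is {\em regular over $k$} if it acts faithfully by $k$-automorphisms on a finitely generated regular extension $E$ of $k$, with $E^H$ purely transcendental over $k$. We use the following standard facts; see \cite[\S\S16.2--16.4]{FJ}.
\begin{itemize}
\item A group that is regular over a Hilbertian field is a Galois group over that field.
\item Regularity is preserved by extending $k$, and by forming quotients and direct products.
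\item Abelian groups are regular over $k$. So is any semidirect product of an abelian normal subgroup by a group that is regular over $k$.
\end{itemize}
If $H$ is regular over $k$, then so is $H\wr S_a$. Indeed, it acts on the fraction field of the $a$-th tensor power of $E$ over $k$. The fixed field is that of $S_a$ permuting $a$ sets of indeterminates, and this is purely transcendental by \cite[Lemma~16]{BDEPS}.

The next lemma is a variant of a familiar application of Hilbert's Theorem~90; compare \cite{Miyata}.

\begin{lemma}\label{L:line}
Let $H$ be a finite subgroup of $\GL(V)$, and let $Z$ be its subgroup of scalars. Suppose that $H/Z$ acts faithfully on a finitely generated regular extension $E$ of $k$, with purely transcendental fixed field. Suppose also that some $E$-line $\Lambda\subseteq V\otimes_kE$ is stable under the diagonal action of $H$. Then $H$ is regular over $k$.
\end{lemma}

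\begin{proof}
The semilinear action on $\Lambda$ extends to the symmetric algebra $E[z]$ of $\Lambda$, and hence to $E(z)$. The group $Z$ fixes $E$ and acts on $z$ by scalar multiplication. So $H$ acts faithfully on $E(z)$, and $E(z)^Z=E(z^{\#Z})$. By Hilbert's Theorem~90, the line $Ez^{\#Z}$ contains a nonzero $H$-invariant element $z'$. Then $E(z)^H=E^{H/Z}(z')$.
\end{proof}

\section{Degree and conjugate dimension in characteristic zero}\label{S:main}

\subsection{The upper bound for primitive groups}\label{S:upper}

\begin{proposition}\label{P:upper}
A primitive subgroup $G$ of $\GL_n(k)$ has order at most $B(k,n)$.
\end{proposition}

\begin{proof}
Suppose that $\#G>B(k,n)$. Then $\ell$ is finite, and we may enlarge $G$ to contain $\mu(k)$. We use the notation of Section~\ref{S:primitive}. Taking $a_f=r$ in \eqref{E:B} gives $B(k,n)\geq(fN)^rr!$. Hence Proposition~\ref{P:primitive} implies
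\begin{equation}\label{E:key}
(fN)^{r-1}<J(r)/r!.
\end{equation}
For $r=1,\dots,8$ the right side is
\[
1,\quad30,\quad60,\quad1080,\quad216,\quad9072,\quad288,\quad8640,
\]
and for $r\geq9$ it is at most $2^{r-1}$. Since $N\geq2$, we conclude that $2\leq r\leq8$.

\medskip
{\it The case $f\geq2$.} Here $N\geq4$ is even and $f$ divides $\varphi(N)$. So \eqref{E:key} leaves only $(r,f,N)=(4,2,4)$, and $(r,f)=(2,2)$ with $N\leq14$. In the first case $n=8$ and $\#G\leq8\cdot25920<c_8$, a contradiction.

In the second case $n=4$, and
\[
1152\leq c_4<\#G\leq2N[C:A]\leq120N\leq1680 .
\]
Thus $N\in\{10,12,14\}$ and $[C:A]>24$. Moreover the rows $(4,960)$ and $(4,7200)$ do not apply, so (S) fails and $\sqrt5\notin k$. Since $C\neq A$, we have $w=2$, $t=1$ and $C=C_0$. By \eqref{E:symplectic}, $X_1$ is not a $2$-group. Hence $X_1=\SL_2(\F_5)$, and its traces on $V=K^2$ show that $\sqrt5\in K$. The nontrivial automorphism $\sigma$ of $K/k$ therefore negates $\sqrt5$.

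If $N=10$, then $\sigma$ inverts $\om_5$ and so fixes $\sqrt5$, which is absurd. If $N=12$, then $\sigma$ negates $\sqrt{-1}$, because (S) fails; so $\sqrt{-5}\in k$. If $N=14$, then $\sigma$ inverts $\om_7$ and so negates $\sqrt{-7}$; so $\sqrt{-35}\in k$. In both of the last two cases (S) holds, a contradiction.

\medskip
{\it The case $f=1$: first reductions.} Now $K=k$, $A=\mu(k)$, $G=C$ and $r=n$. Put $g=[G:A]$. We have
\begin{equation}\label{E:g}
\ell^{n-1}n!\leq B(k,n)/\ell<g\leq J(n),
\end{equation}
and $g>h$ for every row $(n,h)$ that applies to $k$. In particular $n\neq7,8$. If $n=4$ then $g>576$, and if $n=6$ then $g>51840$. In both of these dimensions $\sqrt{-3}\notin k$.

Since $G\neq A$, we have $w\geq2$. If $w<n$, then $n$ is $4$ or $6$, and Proposition~\ref{P:primitive} gives $g\leq120$ or $g\leq720$, respectively. So $w=n$ and $G=C_0$. Each $X_i$ acts on $V\otimes\kbar$ as a multiple of $W_i$. Hence the character of $W_i$ has values in $k$, and $Z(X_i)\subseteq\mu(k)$.

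Suppose that $t\geq2$, so that $t=2$ and $n$ is $4$ or $6$. If $n=6$, the proof of Proposition~\ref{P:primitive} gives $g\leq J(2)J(3)=21600$, which is too small. If $n=4$, at most one of $X_1,X_2$ is a $2$-group. So one of them is $\SL_2(\F_5)$, and $\sqrt5\in k$. A subgroup of $G$ of index at most $2$ normalizes both factors, and induces at most $60$ automorphisms on each. Then $g\leq7200$, contrary to the row $(4,7200)$.

Thus $t=1$. The group $X=X_1$ is absolutely irreducible, and $G/A$ acts faithfully on it by automorphisms that fix its character. We treat each dimension in turn, using Proposition~\ref{P:list} when $X$ is quasisimple and \eqref{E:symplectic} when it is a $p$-group.

\medskip
{\it Dimension $2$.} If $X=\SL_2(\F_5)$, then $g\leq60$ and $\sqrt5\in k$. A quaternion subgroup of order $8$ of $X$ gives an isomorphism $\HH_k\cong M_2(k)$. So the row $(2,60)$ applies, a contradiction.

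Otherwise $X$ is a $2$-group, and $G/A$ lies in the normalizer $S_4$ of the four-group $F/A$ in $\PGL_2(\kbar)$. If $G/A$ were a $2$-group, then $G$ would be nilpotent, so $G=F$ and $g=4$, contrary to \eqref{E:g}. Hence $G/A$ contains $A_4$. The commutator subgroup $Q$ of the preimage of $A_4$ lies in $\SL_2(k)$ and maps onto the four-group. As $\SL_2(k)$ has only one involution, $Q=\langle\qi,\qj\rangle$ is quaternion of order $8$. So (S) holds, and $g>12$. Therefore $G$ induces all $24$ automorphisms of $Q$, including conjugation by $1+\qi$. By Schur's lemma, $\lambda(1+\qi)\in G$ for some $\lambda\in k^*$. The fourth power of this element is $-4\lambda^4$, whence
\begin{equation}\label{E:two}
2\in\mu(k)k^{*2}.
\end{equation}
So the row $(2,24)$ applies, a contradiction.

\medskip
{\it Dimension $3$.} If $X$ is a $3$-group, then $\ell\geq6$ and $g\leq216\leq\ell^2\,3!$, contrary to \eqref{E:g}. The groups $A_5$ and $\PSL_2(\F_7)$ are excluded by the rows $(3,60)$ and $(3,168)$. If $X=3.A_6$, then $\sqrt5,\sqrt{-3}\in k$. So (S) holds and $\ell\geq6$, and $B(k,3)/\ell\geq c_2\geq60\ell\geq J(3)$. This again contradicts \eqref{E:g}.

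\medskip
{\it Dimension $4$, with $X$ quasisimple.} Since $g>576$ and $\sqrt{-3}\notin k$, the group $X$ is $2.A_7$ or $2.A_6$. The first is excluded by the row $(4,2520)$. So $X=2.A_6$, and $G/A=S_6$ has order $720$. The row $(4,960)$ cannot apply, so (S) fails; in particular $\sqrt{-1}\notin k$.

Up to roots of unity, the elements of $G$ are those of the group $2.S_6$ in Proposition~\ref{P:list}. Hence one of them has trace $\zeta\sqrt3$, where $\zeta$ is a root of unity. It follows that $3\in\mu(k)k^{*2}=\pm k^{*2}$, and so $\sqrt3\in k$.

Take $x\in X$ of order $3$ and trace $1$. Its eigenvalues are $1,1,\om_3,\om_3^2$. Every element of order $3$ in $\SL_2(\F_9)$ is inverted by an element with square $-1$; let $v$ be such an element for $x$. On the plane $(x-1)V$, the operators $(2x+1)/\sqrt3$ and $v$ anticommute and have square $-1$. So $\HH_k\cong M_2(k)$, a contradiction.

\medskip
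{\it Dimension $4$, with $X$ a $2$-group.} Here $g\leq11520$, so $\sqrt{-1}\notin k$. Thus $Z(X)=\{\pm1\}$, and $X$ is extraspecial of order $32$. It is the central product of a quaternion group $\langle\qi,\qj\rangle$ and a group $Q'$ of order $8$. If $Q'$ is quaternion, then $X$ has $1152$ automorphisms. If $Q'$ is dihedral, then $X$ has $1920$ automorphisms. In the latter case the $k$-span of $X$ is $\HH_k\otimes M_2(k)\cong M_4(k)$, so (S) holds and $g>960$.

In either case $G$ induces more than half of the automorphisms of $X$, and hence all of them. In particular it induces conjugation by $1+\qi$, and \eqref{E:two} follows as before. If (S) held, we would have $B(k,4)/\ell\geq2(24\ell)^2/\ell\geq2304>g$. So (S) fails. Then $Q'$ is quaternion and $g=1152$. Also $\sqrt{-2}\notin k$, so \eqref{E:two} gives $\sqrt2\in k$. Thus the row $(4,1152)$ applies, a contradiction.

\medskip
{\it Dimension $5$.} By \eqref{E:key} we have $\ell=2$. So $X$ is neither a $5$-group nor $\PSp_4(\F_3)$. Hence $g\leq1440<2^4\,5!$, contrary to \eqref{E:g}.

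\medskip
{\it Dimension $6$.} As $6$ is not a prime power, $X$ is quasisimple. Since $\sqrt{-3}\notin k$ and $g>51840$, we have $X=2.\HJ$. Then $\sqrt5\in k$, and the $k$-span of $X$ is $M_3(\HH_k)\cong M_6(k)$, so (S) holds. Therefore $B(k,6)/\ell\geq3!\,(60\ell)^3/\ell>1209600\geq g$. This last contradiction completes the proof.
\end{proof}

\subsection{Groups attaining the bound}\label{S:groups}

We begin with the row that needs a special construction.

\begin{proposition}\label{P:spin}
If {\rm(S)} holds, then $\GL_4(k)$ has a subgroup $H$ of order $1920$ that is regular over $k$, and whose image in $\PGL_4(k)$ has order $960$.
\end{proposition}

\begin{proof}
Let $V=k^4$, and identify $\End(V)$ with $M_2(\HH_k)$. Let $\ga_1,\dots,\ga_5$ be the matrices
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}\quad(q=1,\qi,\qj,\qk).
\]
They anticommute and have square $1$. The even Clifford algebra of the sum of five squares is central simple of dimension $16$, so the $\ga_i$ identify it with $\End(V)$. In particular, the products $\ga_i\ga_j$ with $i<j$ are linearly independent.

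Let $H$ be generated by the elements $\ga_i\ga_j$ and $\frac12(\ga_i-\ga_j)(\ga_j-\ga_l)$, for distinct $i,j,l$. These belong to the spin group. Acting by conjugation on $\ga_1,\dots,\ga_5$, they give the changes of two signs and the $3$-cycles. So the scalar subgroup of $H$ is $\{\pm1\}$, and $\overline H=H/\{\pm1\}$ is the group $(\Z/2\Z)^4\rtimes A_5$ of even permutations with an even number of sign changes. It has order $960$.

To apply Lemma~\ref{L:line}, take indeterminates $t_1,\dots,t_5,a,b$, and put
\[
u_i=\frac{a+bt_i}{\prod_{j\neq i}(t_i-t_j)} .
\]
By Lagrange interpolation, $\sum_it_i^s/\prod_{j\neq i}(t_i-t_j)=0$ for $0\leq s\leq3$. Hence
\begin{equation}\label{E:isotropic}
\sum u_i=\sum t_iu_i=\sum t_i^2u_i=0 .
\end{equation}
Let $E_1$ be obtained from $k(t_1,\dots,t_5,a,b)$ by adjoining square roots $x_i$ of the $u_i$. The $u_i$ are independent modulo squares even over $\kbar$, as one sees from the distinct prime factors $a+bt_i$. So this extension has degree $32$, and $E_1$ is regular over $k$.

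The group $\{\pm1\}^5\rtimes A_5$ acts faithfully on $E_1$: it acts on the $x_i$ by signed permutations, permutes the $t_i$ correspondingly, and fixes $a$ and $b$. Its fixed field is $k(t_1,\dots,t_5)^{A_5}(a,b)$. This is purely transcendental over $k$, because $k(t_1,\dots,t_5)^{A_5}$ is so by Maeda's theorem \cite{Maeda}. The group is the direct product of $\overline H$ and the involution negating all the $x_i$. Let $E$ be the fixed field of that involution. Then $\overline H$ acts faithfully on $E$, with the same purely transcendental fixed field.

It remains to find a stable line. The elements
\[
\xi=\sum x_i\ga_i,\qquad\eta=\sum t_ix_i\ga_i
\]
of $\End(V)\otimes E_1$ are invariant under the diagonal action of $H$. By \eqref{E:isotropic} we have $\xi^2=\eta^2=\xi\eta+\eta\xi=0$. So the image of $\xi$ has dimension at most $2$, and $\eta$ acts on this image with square zero. Hence $\xi\eta=-\eta\xi$ has rank at most $1$. On the other hand,
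\[
\xi\eta=\sum_{i<j}x_ix_j(t_j-t_i)\ga_i\ga_j
\]
is a nonzero element of $\End(V)\otimes E$. Its image is the required line in $V\otimes E$.
\end{proof}

\begin{proposition}\label{P:table}
If the row $(j,h)$ of Table~\ref{Ta1} applies to $k$, then $\GL_j(k)$ has a finite subgroup $H$ that is regular over $k$, and whose image in $\PGL_j(k)$ has order $h$.
\end{proposition}

\begin{proof}
For $j=2$, identify $\GL_2(k)$ with $\HH_k^*$. The $24$ Hurwitz units form a group $\SL_2(\F_3)$, which is normalized by $1+\qi$. If $2\lambda^2\in\mu(k)$, then adjoining $\lambda(1+\qi)$ gives a finite group with projective image $S_4$. If $\sqrt5\in k$, the $120$ unit icosians form a group $\SL_2(\F_5)$. For each of these groups apply Lemma~\ref{L:line}, with $E$ the function field of the projective line and $\Lambda$ the tautological line. The fixed field is purely transcendental by L\"uroth's theorem.

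Each reflection group in the table can be realized over its character field \cite{Benard}, and that is the field indicated. Its ring of invariants is a polynomial ring \cite{ST,Chevalley}, so it is regular over $k$.

For the row $(4,1152)$, use the standard coordinates for the root system $F_4$. The involution
\[
\tau(x_1,x_2,x_3,x_4)=\tfrac1{\sqrt2}(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4)
\]
exchanges the lines of the long roots with those of the short roots. So $H=\langle W(F_4),\tau\rangle$ has order $2304$, and its projective image has order $1152$. Since $\tau$ acts semisimply on the graded ring of invariants of $W(F_4)$, we can choose basic invariants $I_1,\dots,I_4$ with $\tau I_i=\pm I_i$. The field of $H$-invariants is then generated by the $\tau$-invariant Laurent monomials in the $I_i$. These form a free abelian group of rank $4$, so the field is purely transcendental.

In a four-dimensional faithful representation of $2.A_7$, an element of order $7$ has the eigenvalue $1$ with multiplicity one. So the Schur index is $1$, and the representation can be realized over $\Q(\sqrt{-7})$. The group $2.A_7$ is regular over $\Q$ by Mestre's theorem \cite{Mestre} on the double covers of the alternating groups.

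The remaining row $(4,960)$ is Proposition~\ref{P:spin}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
The inequalities $a!\,b!\leq(a+b)!$ and $(a!)^s\,s!\leq(as)!$, the latter for $a\geq1$, show that
\begin{equation}\label{E:Bsuper}
B(k,n)B(k,n')\leq B(k,n+n')\quad\text{and}\quad B(k,j)^s\,s!\leq B(k,js).
\end{equation}
By Proposition~\ref{P:upper}, we may take $p_j=B(k,j)$ in Lemma~\ref{L:blocks}. Then \eqref{E:Bsuper} shows that every finite subgroup of $\GL_n(k)$ has order at most $B(k,n)$. Part (ii) follows from Proposition~\ref{P:translate}, the inequality $n\leq d(\al)$ being obvious.

Next we construct large groups that are regular over $k$. If $[k(\om_N):k]=j$, then $\langle\om_N\rangle\rtimes\Gal(k(\om_N)/k)$ acts faithfully and $k$-linearly on $k(\om_N)$. It has order $jN$, and it is regular over $k$ because both factors are abelian. If $B(k,n)=\infty$, we obtain in this way regular subgroups of $\GL_n(k)$ of arbitrarily large order.

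Suppose instead that $B(k,n)$ is finite. For $H$ as in Proposition~\ref{P:table}, the group $\mu(k)H$ has order $\ell h$. It is regular over $k$, being a quotient of $\mu(k)\times H$. Thus for each $j\leq n$ with $c_j\neq0$ there is a regular subgroup $G_j$ of $\GL_j(k)$ of order $c_j$. If $(a_j)$ attains the maximum in \eqref{E:B}, then $\prod_jG_j\wr S_{a_j}$ is a regular subgroup of $\GL_n(k)$ of order $B(k,n)$. This proves (i).

If $k$ is Hilbertian, all these groups are Galois groups over $k$. So Proposition~\ref{P:translate} gives $D(k,n)=B(k,n)$. When this is finite, it gives $\al$ with $d(\al)=B(k,n)$ and $n(\al)\leq n$. In fact $n(\al)=n$, since $B(k,n')<B(k,n)$ for $n'<n$ by \eqref{E:Bsuper}. Finally, a normal basis generator of a cyclic extension of degree $n$ attains the lower bound.
\end{proof}

\begin{remark}
Some hypothesis on $k$ is needed in (iii): we have $D(\R,2)=2$ but $B(\R,2)=\infty$. Hilbertian fields of positive characteristic are covered by the argument of \cite[Theorem 14(v)]{BDEPS}, with $\al$ now required to be separable. There $D(k,1)=\ell$, by taking roots of irreducible binomials $X^N-c$ with $\om_N\in k$. Also $D(k,2)=\infty$, because for any finite additive subgroup $U$ of $k$ we can choose $c$ making $\prod_{u\in U}(X-u)-c$ irreducible, and its roots then form a coset $\al+U$. So $D(k,n)$ is now known for every Hilbertian field.
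\end{remark}

\section{Conjugate dimensions over number fields}\label{S:number}

\subsection{General results}

We first prove an inequality for partitions.

\begin{lemma}\label{L:partition}
Let $\sum ja_j=n$ and $\sum a_j=b$, with $a_j\in\Z_{\geq0}$. Then
\[
(n/e)^{n-b}\prod_jj^{a_j}a_j!\leq n!,
\]
with equality only if $a_1=n$.
\end{lemma}

\begin{proof}
Cut $[0,n]$ into consecutive intervals, $a_j$ of length $j$, in nondecreasing order of length. The $i$-th interval of length $j$ has right endpoint at least $ij$. So $\prod j^{a_j}a_j!$ is at most the product of the right endpoints. It is therefore enough to show that the product $\Pi$ of the integers interior to the intervals is at least $(n/e)^{n-b}$, with strict inequality unless $a_1=n$.

On an interval of length $j\geq2$, the mean of $\log x$ over the $j-1$ interior integers exceeds its mean over the interval. To see this, divide the interval into $j-1$ equal pieces. By strict concavity, the mean over each piece is less than the value at its midpoint. These midpoints are obtained from the interior integers by dilating by $j/(j-1)$ about the centre of the interval. By symmetry and concavity, this dilation cannot increase the sum of the logarithms.

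Let $\theta$ be the function equal to $1-1/j$ on the intervals of length $j$. Both $\theta$ and $\log$ are nondecreasing, so Chebyshev's integral inequality gives
\[
\log\Pi\geq\int_0^n\theta(x)\log x\,dx\geq\frac1n\int_0^n\theta(x)\,dx\int_0^n\log x\,dx=(n-b)\log(n/e).
\]
The first inequality is strict unless $a_1=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
We have $\Phi(8)=30$ and $\Phi(16)=60$. Considering integers $3\cdot2^a$ shows that $\Phi(x)>3x/2$ for $x\geq2$. Also
\[
\frac{N^2}{\varphi(N)^3}\leq\prod_{p\mid N}\frac{p^2}{(p-1)^3}\leq\frac92 .
\]
If $[k(\om_N):k]=j$, then $\varphi(N)\leq jm$. Therefore
\begin{equation}\label{E:Nj}
N_j\leq\Phi(jm),\qquad\text{and}\qquad N_j^2\leq\tfrac43j^3y^3\quad\text{whenever }y\geq3m/2.
\end{equation}
We also note that
\begin{equation}\label{E:Jy}
J(r)\leq ry^{r-1}\quad\text{whenever }y\geq\max(30,\,2r/e).
\end{equation}
For $r\leq12$ this is checked directly with $y=30$. For larger $r$ it follows from $r!\leq r^2(r/e)^{r-1}$ and $r(r+1)\leq2^{r-1}$.

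(i) Put $y=\Phi(m)$, so that $y\geq\max(30,3m/2)$ and $\ell\leq y$. By \eqref{E:Nj} we have $N_j\leq y^j$ for all $j$. Each row of Table~\ref{Ta1} satisfies $h\leq J(j)\leq jy^{j-1}$. Hence $c_j\leq jy^j$. Now $\prod j^{a_j}a_j!\leq n!$, since the left side is the order of a centralizer in $S_n$. So $B(k,n)\leq y^nn!$. For $k=\Q(\om_y)$, the choice $a_1=n$ gives equality.

(ii) Put $y=\ell n/e$, so that $y\geq\Phi(2m)/2\geq\max(30,3m/2)$. We claim that $N_f\leq\ell y^{f-1}$ for all $f$. This is trivial for $f=1$. For $f=2$ we have $N_2\leq\Phi(2m)\leq2y$. For $f\geq3$ it follows from \eqref{E:Nj}, since $f^3\leq3y^{2f-5}$.

By Proposition~\ref{P:primitive} and \eqref{E:Jy}, a primitive subgroup of $\GL_j(k)$ with $j\leq n$ has order at most
\[
f\ell y^{f-1}\cdot ry^{r-1}\leq j\ell y^{j-1}=j\ell^j(n/e)^{j-1},
\]
for some factorization $j=fr$. Lemmas~\ref{L:blocks} and~\ref{L:partition} now show that a finite subgroup $G$ of $\GL_n(k)$ has order at most $\ell^nn!$. By Theorem~\ref{T:main}, $D(k,n)=\ell^nn!$.

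If $G$ has order $\ell^nn!$, the same lemmas show that it permutes $n$ independent lines. In each orbit of lines, choose spanning vectors that lie in a single $G$-orbit. In this basis $G$ is contained in $\mu(k)\wr S_n$, and hence equals it.

(iii) Put $M=\Phi(2m)$. The field $k$ is real, so $\ell=2$, and $c_2\geq2M$. Let $n=2a$ with $n+1\leq eM/4$. Stirling's formula and $(1+1/n)^n\geq2$ give
\[
\frac{n!}{2^aa!}<\sqrt2\,(n/e)^a\leq\bigl((n+1)/e\bigr)^a\leq(M/4)^a .
\]
Hence $2^nn!<(2M)^aa!\leq D(k,n)$.
\end{proof}

\begin{corollary}
If $[k:\Q]\leq8$, then $D(k,n)=\ell^nn!$ for all $n\geq41$. The constant $41$ is best possible.
\end{corollary}

\begin{proof}
Take $m=8$ in Theorem~\ref{T:uniform}(ii), and note that $15e<41$. The field $\Q(\sqrt5,\sqrt{-2})$ has $\ell=2$ and $c_2=120$, and $120^{20}\,20!>2^{40}\,40!$.
\end{proof}

\subsection{Results for quadratic fields}\label{S:quadratic}

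Let $k=\Q(\sqrt\delta)$, with $\delta\neq1$ a squarefree integer. Condition (S) holds if and only if $\delta<0$ and $\delta\not\equiv1\pmod8$. Table~\ref{Ta2} gives the first values of \eqref{E:B}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|r|r|r|r}
$\delta$ & $D(k,1)$ & $D(k,2)$ & $D(k,3)$ & $D(k,4)$\\
\hline
$2$ & 2 & 16 & 48 & 2304\\
$3$ & 2 & 24 & 48 & 1152\\
$5$ & 2 & 20 & 120 & 14400\\
$-1$ & 4 & 96 & 384 & 46080\\
$-2$ & 2 & 48 & 96 & 4608\\
$-3$ & 6 & 72 & 1296 & 155520\\
$-7$ & 2 & 12 & 336 & 5040\\
other $\delta<0$ with $\delta\not\equiv1\pmod8$ & 2 & 24 & 48 & 1920\\
all other $\delta$ & 2 & 12 & 48 & 1152
\end{tabular}
\vspace*{1ex}
\caption{Maximal degrees over $k=\Q(\sqrt\delta)$}\label{Ta2}
\end{center}
\end{table}

For the fields in the last line, $D(k,n)=D(\Q,n)$ for every $n$. Indeed, the same rows of Table~\ref{Ta1} apply as for $\Q$, and $(N_1,N_2,N_3)=(2,6,0)$. For $j\geq4$ we have $jN_j\leq6j^{5/2}\leq2^jj!$, so these terms do not affect the maximum in \eqref{E:B}.

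These examples also show that every row $(j,h)$ of Table~\ref{Ta1} is needed. Deleting the row $(2,60)$ lowers $B(k,2)$ for $k=\Q(\om_5)$. Deleting any other row lowers $B(k,j)$ for $\Q$ or for a quadratic field.

\begin{remark}
For $k=\Q(\sqrt{-1})$, formula \eqref{E:B} gives
\[
D(k,6)=96^3\cdot3!=5308416=\tfrac95\cdot4^6\,6!,
\]
attained by $\ST_8\wr S_3$. So the pair $(n,\ell)=(6,4)$ should be added to the exceptions in \cite[Theorem~15 and Table~2]{BDEPS}, where the value given is $4^6\,6!$.
\end{remark}

\subsection{Parts of every size are needed}

Although Table~\ref{Ta1} stops at $j=8$, the parts in \eqref{E:B} cannot be bounded independently of $k$. Fix $j\geq2$, take a prime $p\equiv1\pmod j$, and let $k$ be the subfield of $\Q(\om_p)$ with $[\Q(\om_p):k]=j$. Then $\ell=2$ and $c_j\geq2jp$. If $[k(\om_N):k]<j$, then $p\nmid N$, so that degree equals $\varphi(N)$. Hence $c_1,\dots,c_{j-1}$ are bounded independently of $p$. For large $p$, the maximum defining $B(k,j)$ is therefore attained only at $a_j=1$.

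\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, {\em Finite group theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{Benard} M.~Benard, {\em Schur indices and splitting fields of the unitary reflection groups}, J. Algebra {\bf38} (1976), 318--342.

\bibitem{BDEPS} N.~Berry, A.~Dubickas, N.~D.~Elkies, B.~Poonen and C.~Smyth, {\em The conjugate dimension of algebraic numbers}, Q. J. Math. {\bf55} (2004), 237--252. References are to arXiv:math/0308069, version dated 4 May 2004.

\bibitem{Chevalley} C.~Chevalley, {\em Invariants of finite groups generated by reflections}, Amer. J. Math. {\bf77} (1955), 778--782.

\bibitem{Cohen} A.~M.~Cohen, {\em Finite quaternionic reflection groups}, J. Algebra {\bf64} (1980), 293--324.

\bibitem{Collins07} M.~J.~Collins, {\em On Jordan's theorem for complex linear groups}, J. Group Theory {\bf10} (2007), 411--423.

\bibitem{Collins08} M.~J.~Collins, {\em Bounds for finite primitive complex linear groups}, J. Algebra {\bf319} (2008), 759--776.

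\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, {\em Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{FeitICM} W.~Feit, {\em The current situation in the theory of finite simple groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), vol.~1, 55--93.

\bibitem{Feit} W.~Feit, {\em Orders of finite linear groups}, Proceedings of the First Jamaican Conference on Group Theory and its Applications (Kingston, 1996), 9--11.

\bibitem{FJ} M.~D.~Fried and M.~Jarden, {\em Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Friedland} S.~Friedland, {\em The maximal orders of finite subgroups in $\GL_n(\Q)$}, Proc. Amer. Math. Soc. {\bf125} (1997), 3519--3526.

\bibitem{GL} R.~M.~Guralnick and M.~Lorenz, {\em Orders of finite groups of matrices}, Contemp. Math. {\bf420} (2006), 141--161.

\bibitem{HM} G.~Hiss and G.~Malle, {\em Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. {\bf4} (2001), 22--63; corrigenda, ibid. {\bf5} (2002), 95--126.

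\bibitem{Lindsey} J.~H.~Lindsey II, {\em Finite linear groups of degree six}, Canad. J. Math. {\bf23} (1971), 771--790.

\bibitem{Maeda} T.~Maeda, {\em Noether's problem for $A_5$}, J. Algebra {\bf125} (1989), 418--430.

\bibitem{Mestre} J.-F.~Mestre, {\em Extensions r\'eguli\`eres de $\Q(T)$ de groupe de Galois $\widetilde A_n$}, J. Algebra {\bf131} (1990), 483--495.

\bibitem{Miyata} T.~Miyata, {\em Invariants of certain groups. I}, Nagoya Math. J. {\bf41} (1971), 69--73.

\bibitem{Remond} G.~R\'emond, {\em Degr\'e de d\'efinition des endomorphismes d'une vari\'et\'e ab\'elienne}, J. Eur. Math. Soc. {\bf22} (2020), 3059--3099.

\bibitem{Serre} J.-P.~Serre, {\em Bounds for the orders of the finite subgroups of $G(k)$}, in: Group representation theory, EPFL Press, Lausanne; arXiv:1011.0346.

\bibitem{ST} G.~C.~Shephard and J.~A.~Todd, {\em Finite unitary reflection groups}, Canad. J. Math. {\bf6} (1954), 274--304.

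\bibitem{Wilson} R.~A.~Wilson, {\em The geometry of the Hall--Janko group as a quaternionic reflection group}, Geom. Dedicata {\bf20} (1986), 157--173.

\end{thebibliography}

\end{document}
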